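# Oracle Lower Bounds for Transductive Contextual Bandits

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that no oracle-efficient algorithm attains the optimal regret for adversarial contextual bandits, even when the sequence of contexts is known in advance. Given $T$ rounds, two actions and $N$ policies, every learner that makes polynomially many calls to an exact optimization oracle has regret $\tilde\Omega(\min\{\sqrt T\log N,\ T^{2/3}\log^{1/3}N\})$, whereas Exp4 achieves $O(\sqrt{T\log N})$. This answers the transductive case of a question of Syrgkanis, Luo, Krishnamurthy and Schapire in the negative. It also shows that their algorithm is optimal up to logarithmic factors when $\log N\ge T^{1/4}$. We extend the construction to full-information learning on a known domain of $n$ contexts, where regret $\Omega(\min\{T,n^{1/4-\varepsilon}\sqrt T\})$ is unavoidable already for classes of quasi-polynomial size.

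## 1 Introduction

*Contextual bandits* are a standard model of repeated decisions with side information, used in recommendation, advertising and health care [Langford and Zhang, 2007; Agarwal et al., 2014]. In round $t=1,\dots,T$, the learner sees a context $x_t$, picks an action $a_t$ out of $K$, and observes only its own loss $c_t(a_t)\in[0,1]$. It competes with a class $\Pi$ of at most $N$ policies:
$$
\operatorname{regret}(T)=\mathbf E\Big[\sum_{t=1}^T c_t(a_t)\Big]-\min_{\pi\in\Pi}\sum_{t=1}^T c_t(\pi(x_t)).
$$
Exp4 achieves regret $O(\sqrt{KT\log N})$ against adversarial losses [Auer et al., 2002].

However, Exp4 keeps a weight for every policy, and useful classes are exponentially large. An *oracle-efficient* learner accesses $\Pi$ only through polynomially many calls to an offline optimization oracle. Such a learner needs some restriction on the contexts [Hazan and Koren, 2016].

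Rakhlin and Sridharan [2016] studied two restrictions. In the *i.i.d.* model, contexts come from a distribution that the learner can sample. In the *transductive* model, the whole sequence $x_1,\dots,x_T$ is known in advance. They obtained regret of order $T^{3/4}$ in both. Syrgkanis et al. [2016b] improved this to $O((KT)^{2/3}\log^{1/3}N)$ in both models, and asked whether an oracle-based algorithm can reach $O(\sqrt{KT\log N})$.

Banihashem and Hajiaghayi [2026] recently obtained near-optimal regret in the i.i.d. model. To our knowledge, the transductive case has remained open, and no lower bound beyond the statistical one was known for polynomially many calls.

### 1.1 Our contributions

We prove unconditional lower bounds for learners that make at most $Q$ oracle calls in total. The learners may be randomized, improper and otherwise computationally unbounded. The adversary is oblivious.

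**Bandit setting.** Our main result (Theorem 6) is that, in the transductive model with two actions,
$$
\operatorname{regret}(T)=\tilde\Omega\Big(\min\Big\{\frac{\sqrt T\,\log N}{\sqrt{\log (QT)}},\ T^{2/3}\log^{1/3}N\Big\}\Big),
$$
where $\tilde\Omega$ hides powers of $\log T$. The question above therefore has a negative answer in this model. For example, if $\log N=T^{1/4}$, then Exp4 has regret $O(T^{5/8})$ and every oracle-efficient learner has regret $\tilde\Omega(T^{3/4})$.

For $T^{1/4}\le\log N\le T$, the bound matches that of Syrgkanis et al. [2016b] up to logarithmic factors. For smaller classes, it shows that the dependence on $\log N$ must be worse than that of Exp4. It does not exclude regret $\sqrt T\operatorname{poly}(\log N)$.

**Full-information setting.** Nesting the construction gives lower bounds for binary classification with classes of quasi-polynomial size (Theorem 7). On a known domain of $n$ contexts that arrive in adversarial order, the regret is $\Omega(\min\{T,n^{1/4-\varepsilon}\sqrt T\})$. In the transductive model, the learner makes $T^{1/2-\varepsilon}$ mistakes even if some policy makes none. Both exponents are optimal.

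### 1.2 Our techniques

Our construction resembles the mini-batch scheme of Soma and Yoshida [2021] for online risk-averse submodular maximization. They fix an outer variable within a mini-batch and optimize an inner variable afresh in each one. Two facts drive their analysis. Maximizing out the inner variable leaves a well-behaved function of the outer variable, and the inner regret is paid once per mini-batch. Here, analogous facts work against the learner.

Ignore logarithmic factors and write $h=\log N$. In each mini-batch of length $B$, the outer variable is a random default action for every round. The inner variable selects one of $u$ disjoint regions and a codeword of deviations from the default on that region. It takes $e^h$ values and forces bandit regret $\sqrt{Bh}$.

An oracle query sees only the maximum over the inner variable. We show that a fixed set of $e^m$ *decoys* almost always does at least as well, where $m\approx\log Q+h/u$. This can be far smaller than $h$.

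We then arrange $M=T/B$ mini-batches in a *staircase*, in which decoys conceal each mini-batch until it begins. The class has logarithmic size $h+Mm$, instead of the $Mh$ of a product. Yet the learner pays $\sqrt{Bh}$ in every mini-batch, for a total of $\sqrt{MTh}$. We take $M\approx h/m$.

### 1.3 Related work

Syrgkanis et al. [2016a] gave oracle-efficient algorithms for a known set of $n$ contexts, with regret $O(n^{1/4}\sqrt{T\log N})$ under full information. For a known sequence and full information, regret $O(\sqrt{T\log N})$ is attainable [Cesa-Bianchi and Shamir, 2011]. Bandit feedback is thus essential to Theorem 6. For i.i.d. contexts, see also Banihashem et al. [2023] and Buzaglo and Hazan [2026].

The closest lower bound is due to Hazan and Koren [2016]. For classifiers, their instance has a number of contexts polynomial in $N$, so it says nothing once the learner can afford to list the contexts. Block et al. [2022] and Haghtalab et al. [2022] adapted it to smoothed adversaries, ruling out running times below about $\sqrt n$. Attias et al. [2025] obtained optimal transductive mistake bounds with $T^{O(d)}$ calls for VC dimension $d$, and showed that linearly many calls are necessary. Our bounds hold for any polynomial number of calls.

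Another line of work proves $T^{3/4}$ lower bounds for online convex optimization with few linear optimizations per round [Weibel et al., 2026; Aggarwal, 2026]. Those gaps disappear with polynomially many calls.

Several of our tools are standard. Coupling with a truncated oracle is the usual method for randomized oracle lower bounds [Woodworth and Srebro, 2016]. The decoys are modelled on the block decomposition of Rademacher sums by Montgomery-Smith [1990]. Averaging over a hidden good region follows Auer et al. [2002], and repeating a context with random labels follows Ben-David et al. [2009].

### 1.4 Organization of this paper

Section 2 fixes the model. Sections 3 and 4 treat bandit feedback and full information, respectively. All proofs are in the Appendix.

## 2 Preliminaries

The actions are $\pm1$ and the contexts are $[n]=\{1,\dots,n\}$, so a policy is a vector in $\{\pm1\}^n$. We write $\odot$ for the coordinatewise product, $\|\cdot\|$ for the Euclidean norm, and $v_I$ for the restriction of $v$ to $I$. For a class $\mathcal C$, let
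$$
H_{\mathcal C}(v)=\max_{\pi\in\mathcal C}\langle v,\pi\rangle .
$$
An *oracle* for $\mathcal C$ maps each $v\in\mathbb R^n$ to a maximizer, returned as a full vector. Ties are broken by a fixed rule that comes with the class. Minimizing the total cost of any list of context–cost pairs is one such call. The value oracle of Syrgkanis et al. [2016b] reveals only $H_{\mathcal C}(v)$. It is weaker and involves no tie-breaking.

**Assumption 1.**

- The learner knows $T$, $N$ and the set of contexts. In the transductive model it also knows their sequence.
- It accesses the class only through the oracle, and makes at most $Q\ge1$ calls whatever answers it receives.

An *instance* $\mathcal I$ is a random tuple consisting of a class $\mathcal C$, an oracle for it, a *planted policy* $p\in\mathcal C$, and a *script*. The script is a sequence of rounds and announcements, all drawn before play. A round specifies a context and two losses in $[0,1]$. An announcement is a message to the learner. The number and order of these items are deterministic.

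Let $R_Q(\mathcal I)$ be the infimum, over learners with at most $Q$ calls, of the learner's expected loss minus the expected loss of $p$. Announcements can be ignored. By averaging, every learner therefore has regret at least $R_Q(\mathcal I)$ on some fixed class and some fixed sequence of contexts and losses.

## 3 Lower Bound for Transductive Contextual Bandits

We first describe the outer and inner variables of a mini-batch of $B=\ell u$ contexts. Split $[B]$ into $\ell$ consecutive groups of size $u$. A *transversal* $S$ picks one context $S(i)$ from each group $i$. It is *random* if the picks are independent and uniform.

For $f\in\{\pm1\}^\ell$, let $f^S\in\{\pm1\}^B$ equal $f(i)$ at $S(i)$ and $+1$ elsewhere. For a *center* $z\in\{\pm1\}^B$ and an *inner class* $\mathcal F\subseteq\{\pm1\}^\ell$, put
$$
\mathcal C(z,S,\mathcal F)=\{z\odot f^S:f\in\mathcal F\}.
$$

Next we define the decoys. Take a Sylvester–Hadamard matrix whose order lies in $[B,2B)$, and keep its first $B$ columns. Let $\mathcal W$ consist of its rows and their negatives. For an integer $m\ge1$, let $\mathcal D_{B,m}$ contain every vector obtained by splitting $[B]$ into at most $2m$ intervals and copying some member of $\mathcal W$ on each interval.

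**Lemma 2.** We have $|\mathcal D_{B,m}|\le(2B)^{4m}$. For every $v$ and every partition of $[B]$ into at most $2m$ intervals $I$,
$$
H_{\mathcal D_{B,m}}(v)\ge\sum_I\|v_I\|.
$$

A random class $\mathcal C$ is *$\delta$-hidden* by a fixed set $\mathcal D$ if $\Pr[H_{\mathcal C}(v)>H_{\mathcal D}(v)]\le\delta$ for every fixed $v$. The next lemma is the central estimate. It hides an inner class with decoys whose logarithmic size is smaller by a factor of about $u$.

**Lemma 3.** Let $z$ be uniform, and let $S$ be an independent random transversal. If $\ln|\mathcal F|\le um/256$, then $\mathcal C(z,S,\mathcal F)$ is $3e^{-m/256}$-hidden by $\mathcal D_{B,m}$.

### 3.1 The staircase

The following construction joins $M$ mini-batches. A policy in layer $b$ follows the planted policy before mini-batch $b$, is free within it, and follows decoys afterwards.

> **Construction 1: Staircase$(\mathcal I,\mathcal D,M)$**
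>
> **Input:** an instance $\mathcal I$ on $B$ contexts, a set $\mathcal D\subseteq\{\pm1\}^B$, and an integer $M\ge1$.
>
> 1. Draw $M$ independent copies of $\mathcal I$ on consecutive blocks of contexts. Call their classes $\mathcal C_b$ and their planted policies $p_b$.
> 2. Let $\Pi=\Pi_1\cup\dots\cup\Pi_M$, where
> $$\Pi_b=\{p_1\}\times\dots\times\{p_{b-1}\}\times\mathcal C_b\times\mathcal D^{M-b}.$$
> 3. The oracle answers from the first layer that contains a maximizer. Within layer $b$, it uses the oracle of $\mathcal C_b$ and a fixed oracle for $\mathcal D$.
> 4. Plant $(p_1,\dots,p_M)\in\Pi_M$, and run the $M$ scripts in order.

**Lemma 4.** Suppose that $\mathcal I$ has $L$ rounds, and that its class has size at most $N_0$ and is $\delta$-hidden by $\mathcal D$. Then the staircase has at most $MN_0|\mathcal D|^M$ policies. Under either type of feedback,
$$
R_Q(\mathrm{Staircase}(\mathcal I,\mathcal D,M))\ge M\,R_Q(\mathcal I)-M^2LQ\delta .
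$$

### 3.2 Regret bound via a single mini-batch

Fix integers $k\ge1$ and $u\ge8$, and put $\ell=uk$ and $B=u^2k$. Take a field whose order is a power of two in $[\ell,2\ell)$. Fix $\ell$ distinct points in it and a subset containing a quarter of the field.

A polynomial of degree less than $8k$ defines $f\in\{\pm1\}^\ell$ by setting $f(i)=-1$ exactly when its value at the $i$-th point lies in the subset. Let $\mathcal F$ be the set of these vectors, so $|\mathcal F|\le(2\ell)^{8k}$. For a uniform polynomial, any $8k$ coordinates of $f$ are independent, and each is $-1$ with probability $1/4$.

We define a bandit instance $\mathcal B_{u,k}$ as follows.

- Draw a uniform center $z$ and an independent random transversal. Shifting the transversal cyclically within the groups gives *regions* $S_1,\dots,S_u$. They partition $[B]$, and each is a random transversal.
- The class is $\bigcup_r\mathcal C(z,S_r,\mathcal F)$. Its oracle depends only on $z$ and the regions.
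- Independently, draw a uniform $r^*\in[u]$ and draw $f^*$ from a uniform polynomial. Plant $p=z\odot(f^*)^{S_{r^*}}$.
- Let $y_t=f^*(i)$ when $t=S_{r^*}(i)$. All other signs $y_t$ are independent and equal $-1$ with probability $1/4$.
- The script announces $z$ and the regions. It then visits $t=1,\dots,B$ with losses $c_t(z_t)=1/2$ and $c_t(-z_t)=(1+y_t)/2$.

Deviating from the center is harmful on average. The learner can recognize $S_{r^*}$ only after many deviations inside it, and it does not know which region to test.

**Lemma 5.** Under bandit feedback, $R_Q(\mathcal B_{u,k})\ge uk/16$ for every $Q$.

Applying the staircase to this instance gives our main result.

**Theorem 6.** There is an absolute constant $C$ such that the following holds whenever $T\ge2$ and
$$
C\ln T\,\ln(QT)\le\ln N\le\frac{T}{C\ln T}.
$$
For every bandit learner satisfying Assumption 1, with two actions and the known contexts $x_t=t$, there are a class of at most $N$ policies and a fixed loss sequence for which
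$$
\operatorname{regret}(T)\ge\frac1C\min\left\{\frac{\sqrt T\,\ln N}{\ln T\,\sqrt{\ln(QT)}},\ \frac{T^{2/3}(\ln N)^{1/3}}{(\ln T)^{2/3}}\right\}.
$$

For two actions, Syrgkanis et al. [2016b] achieve $O(T^{2/3}\log^{1/3}N)$ with three calls per round. Theorem 6 shows that polynomially many calls improve on this by at most logarithmic factors once $\ln N\ge T^{1/4}$. Moreover, if $\ln N=T^a$ with $0<a<1$, then matching Exp4 up to logarithmic factors requires $\exp(\tilde\Omega(\ln N))$ calls.

## 4 Lower Bound for Full-Information Learning

We now consider binary classification. Each round has a label, the loss is $1$ for a mistake and $0$ otherwise, and the label is revealed after the prediction.

The idea is to use a staircase as the inner class of another staircase. Given an instance $\mathcal I$ on $\ell$ contexts with class $\mathcal F$, define its *dilution* $\mathrm{Dil}_u(\mathcal I)$ on $\ell u$ contexts:

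- Draw a uniform center $z$ and a random transversal $S$, independently of each other and of $\mathcal I$.
- Use the class $\mathcal C(z,S,\mathcal F)$, and plant $z\odot p^S$.
- Answer a query $v$ by calling the oracle of $\mathcal F$ on $(v_{S(i)}z_{S(i)})_{i\le\ell}$ and embedding the answer.
- Announce $(z,S)$. Then run the old script, moving context $i$ to $S(i)$ and multiplying its labels by $z_{S(i)}$.

Dilution followed by a staircase multiplies the regret by about $M$ and the number of contexts by about $M^2$. It increases $\ln N$ only additively. Iterating gives the following theorem.

**Theorem 7.** Fix $\varepsilon\in(0,1/4)$, and let $n$ be sufficiently large. For all $T,Q\ge1$, the following hold for some bound $N$ with $\ln N\le(\ln n)^{O(1/\varepsilon)}\ln(QTn)$.

1. Suppose the learner knows the domain $[n]$ but not the sequence of contexts. For every learner satisfying Assumption 1, there are a class of at most $N$ policies and a fixed labelled sequence with
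$$
\operatorname{regret}(T)\ge\tfrac1{10}\min\{T,\ n^{1/4-\varepsilon}\sqrt T\}.
$$
2. Suppose $T=n$ and the sequence $x_t=t$ is known. For every such learner, there are a class of at most $N$ policies and a labelling by one of them on which the learner makes at least $T^{1/2-\varepsilon}$ mistakes in expectation.

The two parts match the upper bounds of Syrgkanis et al. [2016a] and Cesa-Bianchi and Shamir [2011], respectively, up to a factor $n^{O(\varepsilon)}$ when $Q$ and $T$ are polynomial in $n$. In particular, for any fixed $\eta>0$, a known domain of size $T^{2+\eta}$ already forces linear regret, although exponential weights has regret $\sqrt T\operatorname{polylog}T$ on these classes.

Every distribution on $[n]$ is $\sigma$-smooth with respect to the uniform distribution for $\sigma=1/n$. The exponent in the factor $\sigma^{-1/4}$ of Haghtalab et al. [2022] is therefore optimal even with $\operatorname{poly}(T,1/\sigma)$ calls.

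## 5 Conclusion

We showed that knowing the contexts in advance does not allow an oracle-efficient bandit learner to match Exp4. For two actions and $T^{1/4}\le\log N\le T$, the optimal oracle-efficient regret is $\tilde\Theta(T^{2/3}\log^{1/3}N)$. Nesting the construction determined the optimal exponents for two full-information problems. The exact bandit rate for $\log N<T^{1/4}$, and its dependence on $K$, remain open.

## References

- A. Agarwal, D. Hsu, S. Kale, J. Langford, L. Li, R. Schapire. Taming the monster: A fast and simple algorithm for contextual bandits. ICML, 2014.
- V. Aggarwal. Sharp oracle–regret tradeoffs for projection-free online convex optimization. arXiv:2610.00254, 2026.
- I. Attias, S. Hanneke, A. Ramaswami. Tradeoffs between mistakes and ERM oracle calls in online and transductive online learning. NeurIPS, 2025.
- P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. SIAM J. Comput., 2002.
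- K. Banihashem, M. Hajiaghayi. Near-optimal regret for oracle-efficient adversarial contextual bandits. arXiv:2611.17109, 2026.
- K. Banihashem, M. Hajiaghayi, S. Shin, M. Springer. An improved relaxation for oracle-efficient adversarial contextual bandits. NeurIPS, 2023.
- S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. COLT, 2009.
- A. Block, Y. Dagan, N. Golowich, A. Rakhlin. Smoothed online learning is as easy as statistical learning. COLT, 2022.
- G. Buzaglo, E. Hazan. Oracle-efficient online classification with stochastic inputs and adversarial outputs. arXiv:2609.33760, 2026.
- N. Cesa-Bianchi, O. Shamir. Efficient online learning via randomized rounding. NIPS, 2011.
- N. Haghtalab, Y. Han, A. Shetty, K. Yang. Oracle-efficient online learning for smoothed adversaries. NeurIPS, 2022.
- E. Hazan, T. Koren. The computational power of optimization in online learning. STOC, 2016.
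- J. Langford, T. Zhang. The epoch-greedy algorithm for multi-armed bandits with side information. NIPS, 2007.
- S. Montgomery-Smith. The distribution of Rademacher sums. Proc. Amer. Math. Soc., 1990.
- A. Rakhlin, K. Sridharan. BISTRO: An efficient relaxation-based method for contextual bandits. ICML, 2016.
- T. Soma, Y. Yoshida. Online risk-averse submodular maximization. IJCAI, 2021.
- V. Syrgkanis, A. Krishnamurthy, R. Schapire. Efficient algorithms for adversarial contextual learning. ICML, 2016a.
- V. Syrgkanis, H. Luo, A. Krishnamurthy, R. Schapire. Improved regret bounds for oracle-based adversarial contextual bandits. NIPS, 2016b.
- S. Szarek. On the best constants in the Khinchin inequality. Studia Math., 1976.
- J. Weibel, P. Gaillard, W. Koolen, A. Taylor. An $\Omega(T^{3/4})$ lower bound for projection-free online learning with linear minimization oracles. arXiv:2610.37845, 2026.
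- B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NIPS, 2016.

## A Hiding a Mini-Batch

### A.1 Proof of Lemma 2

A decoy is specified by $2m$ pairs, each consisting of a left endpoint and a member of $\mathcal W$, with repetitions allowed. Since $|\mathcal W|\le4B$, there are at most $(4B^2)^{2m}$ decoys.

The columns of a Hadamard matrix are orthogonal. Hence the mean of $\langle v_I,w_I\rangle^2$ over its rows $w$ is $\|v_I\|^2$. Some signed row therefore has $\langle v_I,w_I\rangle\ge\|v_I\|$. Use such a row on each interval. ∎

### A.2 Proof of Lemma 3

Write $\mathcal D=\mathcal D_{B,m}$ and $\mathcal C=\mathcal C(z,S,\mathcal F)$, and fix $v$.

If $v$ has at most $m$ nonzero entries, put them in separate intervals. Lemma 2 gives $H_{\mathcal D}(v)\ge\|v\|_1\ge H_{\mathcal C}(v)$, and we are done.

Otherwise, by continuity we can rescale $v$ so that $\sum_t\min\{1,v_t^2\}=m$. Let $\bar v$ be $v$ clipped to $[-1,1]$, and let $E=\sum_t\max\{|v_t|-1,0\}$. Then
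$$
\|\bar v\|^2=m,\qquad H_{\mathcal C}(v)\le E+H_{\mathcal C}(\bar v). \tag{1}
$$

*The decoys achieve $E+m$.* From left to right, split $[B]$ into maximal intervals with $\|\bar v_I\|^2\le1$. Any two consecutive intervals have total squared norm above $1$, so there are fewer than $2m$ intervals.

If $I$ contains an entry with $|v_t|\ge1$, its other entries vanish, and $\|v_I\|=\|\bar v_I\|^2+(|v_t|-1)$. Otherwise $\|v_I\|=\|\bar v_I\|\ge\|\bar v_I\|^2$. Lemma 2 now gives
$$
H_{\mathcal D}(v)\ge E+m. \tag{2}
$$

*The hidden class rarely does better.* By (1) and (2), it suffices to bound $\Pr[H_{\mathcal C}(\bar v)>m]$. We have
$$
H_{\mathcal C}(\bar v)=\langle\bar v,z\rangle+2\max_{f\in\mathcal F}Y_f,
\qquad
Y_f=-\sum_{i:\,f(i)=-1}\bar v_{S(i)}z_{S(i)} .
$$
Hoeffding's inequality gives $\Pr[\langle\bar v,z\rangle>m/2]\le e^{-m/8}$.

For the second term, put
$$
\lambda=\frac u{16},\qquad \phi_t=\frac1\lambda\ln\cosh(\lambda\bar v_t),\qquad X=\sum_{i=1}^{\ell}\phi_{S(i)} .
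$$
Then $0\le\phi_t\le\min\{1,\lambda\bar v_t^2/2\}$. Thus $X$ is a sum of independent $[0,1]$-valued variables, with $\mathbf EX\le\lambda m/(2u)=m/32$. It follows that
$$
\Pr[X>m/8]\le e^{-m/8}\,\mathbf Ee^X\le\exp\Big(-\frac m8+\frac{(e-1)m}{32}\Big)\le e^{-m/16}.
$$

Now fix $S$ with $X\le m/8$. For each $f$,
$$
\mathbf E_z\,e^{\lambda Y_f}\le\prod_i\cosh(\lambda\bar v_{S(i)})=e^{\lambda X}\le e^{\lambda m/8}.
$$
Markov's inequality and a union bound give
$$
\Pr_z\Big[\max_fY_f>m/4\Big]\le|\mathcal F|\,e^{-\lambda m/8}=|\mathcal F|\,e^{-um/128}\le e^{-m/256}.
$$
Outside these three events, $H_{\mathcal C}(\bar v)\le m/2+2(m/4)=m$. Their total probability is at most $3e^{-m/256}$. ∎

### A.3 Proof of Lemma 4

The size bound is immediate from the definition of the layers.

For the regret bound, write a query as $v=(v_1,\dots,v_M)$, with one block per mini-batch. Say that $v$ *exposes* mini-batch $j$ if $H_{\mathcal C_j}(v_j)>H_{\mathcal D}(v_j)$. Let $O_b$ be the oracle of Construction 1 restricted to $\Pi_1\cup\dots\cup\Pi_b$.

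*If $v$ exposes no mini-batch after $b$, the true oracle agrees with $O_b$ on $v$.* To see this, take $\pi\in\Pi_j$ with $j>b$, and compare it with layer $b$ block by block:

- Before block $b$, the two agree.
- In block $b$, the policy $\pi$ uses $p_b\in\mathcal C_b$.
- In each block $i>b$, it uses a member of $\mathcal C_i$ or of $\mathcal D$, and so contributes at most $H_{\mathcal D}(v_i)$.

Hence $\langle v,\pi\rangle\le H_{\Pi_b}(v)$. Ties go to the earlier layer, which proves the claim.

Fix a learner. In the *ideal run*, answer by $O_b$ every query made after script $b-1$ ends and before script $b$ ends. The learner's view through mini-batch $b$ then depends only on its own coins and on copies $1,\dots,b$.

*The ideal run has large regret.* For each $b$, we obtain a learner for $\mathcal I$ as follows. It draws copies $1,\dots,b-1$ itself and simulates the ideal run on them. It then uses the given instance as copy $b$.

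The oracle $O_b$ does not use $p_b$, and one call to it needs only one call to the oracle of $\mathcal C_b$. So this learner makes at most $Q$ calls. The expected loss in mini-batch $b$ of the ideal run therefore exceeds that of $p_b$ by at least $R_Q(\mathcal I)$.

*The two runs rarely differ.* Fix $i\le Q$ and $j\le M$. In the ideal run, consider whether the $i$-th query is made before mini-batch $j$, and if so, its value. Both are independent of copy $j$. The probability that this query is made before mini-batch $j$ and exposes it is thus at most $\delta$.

With probability at least $1-QM\delta$, this happens for no pair $(i,j)$. In that case the real and ideal runs coincide, by the claim and induction on the queries. The learner's total loss lies in $[0,ML]$, so its expectations in the two runs differ by at most $M^2LQ\delta$. ∎

## B Proof of Theorem 6

We first analyze one mini-batch.

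**Proof of Lemma 5.** Measure loss relative to always playing $z_t$, and call the difference the *excess*. The planted policy has excess $-1/2$ for each $i$ with $f^*(i)=-1$, so its expected excess is $-\ell/8$. It suffices to show that the learner's expected excess is at least $-\ell/16$.

Fix the announcement and the learner's coins. The oracle then carries no further information. Call a round a *probe* if the learner plays $-z_t$. A probe reveals $y_t$ and has excess $y_t/2$. Other rounds reveal nothing and have excess zero.

Call a region *exhausted* once it has received $8k$ probes. Let $Z$ count the probes up to and including the one that exhausts $S_{r^*}$. If that never happens, let $Z$ count all probes.

Condition on $r^*$. The signs on any set of rounds containing at most $8k$ rounds of $S_{r^*}$ are independent, each with mean $1/2$. So each of the first $Z$ probes has conditional expected excess $1/4$, given the earlier observations. Later probes outside $S_{r^*}$ also have conditional expected excess $1/4$. Later probes inside it contribute at least $-\ell/2$ in total. Averaging over $r^*$ gives
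$$
\mathbf E[\text{excess}]\ge\frac14\,\mathbf EZ-\frac\ell2\Pr[S_{r^*}\text{ is exhausted}]. \tag{3}
$$

Consider a *null run* of the same learner, in which all signs are independent with mean $1/2$. For each $r$, the null run and the actual run given $r^*=r$ have the same law until $S_r$ is exhausted or the script ends.

Let $J$ be the number of regions exhausted in the null run. The $j$-th exhaustion requires at least $8kj$ probes in total. Since $r^*$ is uniform,
$$
\Pr[S_{r^*}\text{ is exhausted}]=\frac{\mathbf EJ}{u},
\qquad
\mathbf EZ\ge\frac1u\,\mathbf E\sum_{j=1}^J8kj\ge\frac{4k\,\mathbf EJ^2}{u}.
$$
Substituting into (3) and using $\ell=uk$, we obtain
$$
\mathbf E[\text{excess}]\ge\frac1u\,\mathbf E\Big[kJ^2-\frac{\ell J}2\Big]\ge-\frac{\ell^2}{16ku}=-\frac{\ell}{16}.\qquad∎
$$

We now prove Theorem 6. Put
$$
\Lambda=\ln(2T),\qquad A=\lceil4096\Lambda\rceil,\qquad m_0=\lceil256\ln(96QT^2)\rceil,\qquad k=\Big\lfloor\frac{\ln N}{13\Lambda}\Big\rfloor,
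$$
and choose
$$
M=\Big\lfloor\min\Big\{\frac k{m_0},\Big(\frac T{A^2k}\Big)^{1/3}\Big\}\Big\rfloor,\qquad
m=\Big\lfloor\frac kM\Big\rfloor,\qquad
u=\Big\lfloor\sqrt{\frac T{Mk}}\Big\rfloor .
$$
For large enough $C$, the hypothesis on $N$ gives $k\ge m_0$ and $T\ge A^2k$, so $M\ge1$. With $B=u^2k$, these choices satisfy
$$
m\ge m_0,\qquad k/2\le mM\le k,\qquad u\ge AM,\qquad MB\le T.
$$

Use the instance $\mathrm{Staircase}(\mathcal B_{u,k},\mathcal D_{B,m},M)$. Pad it to $T$ rounds with new contexts on which all policies play $+1$ and all losses are zero. Its context sequence is $1,\dots,T$.

*Hiding.* We have $um\ge Ak/2\ge2048k\Lambda$, and hence $\ln|\mathcal F|\le8k\Lambda\le um/256$. Apply Lemma 3 to each of the $u$ regions and take a union bound. The class of $\mathcal B_{u,k}$ is then $\delta$-hidden by $\mathcal D_{B,m}$, with $\delta=3ue^{-m/256}$.

*Size.* By Lemmas 2 and 4,
$$
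\ln|\Pi|\le\ln(Mu)+8k\Lambda+4mM\Lambda\le13k\Lambda\le\ln N .
$$

*Regret.* Since $MB\le T$ and $Mu\le T$, the error term in Lemma 4 is at most $3QT^2e^{-m/256}\le1/32$. Lemmas 4 and 5 give
$$
R_Q\ge\frac{Muk}{16}-\frac1{32}\ge\frac{Muk}{32}\ge\frac{\sqrt{MkT}}{64}.
$$
The integer $M$ is at least half the minimum that defines it. Therefore
$$
R_Q\ge\frac1{64\sqrt2}\min\Big\{k\sqrt{\frac T{m_0}},\ \frac{T^{2/3}k^{1/3}}{A^{1/3}}\Big\}.
$$
Finally, $k=\Theta(\ln N/\ln T)$, $A=\Theta(\ln T)$ and $m_0=\Theta(\ln(QT))$. This is the claimed bound. ∎

## C Proof of Theorem 7

Put
$$
\Lambda=\ln(2n),\quad A=\lceil1536\Lambda^2\rceil,\quad M=\lceil A^{1/\varepsilon}\rceil,\quad u=AM,\quad m=\lceil256\ln(30QTn^2)\rceil .
$$
Let $J$ be the largest integer with $(Mu)^J\le n$, and put $D=M^J$. Since $Mu\le M^{2+\varepsilon}$ and $M=(\ln n)^{O(1/\varepsilon)}$, for large $n$ we have $1\le J\le\Lambda$ and
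$$
D\ge n^{1/(2+\varepsilon)}/M\ge n^{1/2-\varepsilon/2}. \tag{4}
$$

*The base instance.* Fix an odd integer $s\le T$. The instance $\mathcal I_0$ has one context and both policies, with a fixed oracle. It has $s$ rounds with independent uniform labels, and it plants the majority label.

Every learner has expected loss $s/2$. For independent uniform signs, $\mathbf E|\xi_1+\dots+\xi_s|\ge\sqrt{s/2}$ [Szarek, 1976]. Hence $R_Q(\mathcal I_0)\ge\sqrt{s/8}$. When $s=1$, we have $R_Q(\mathcal I_0)=1/2$.

*The recursion.* For $j=1,\dots,J$, define
$$
\mathcal I_j=\mathrm{Staircase}\big(\mathrm{Dil}_u(\mathcal I_{j-1}),\ \mathcal D_{B_j,m},\ M\big),\qquad B_j=u(Mu)^{j-1}.
$$
This instance has $(Mu)^j$ contexts and $sM^j$ rounds. By Lemmas 2 and 4, each level adds at most $\ln M+4mM\Lambda\le5mM\Lambda$ to the logarithm of the class size. At every level, that logarithm is thus at most
$$
\ln2+5JmM\Lambda\le6mM\Lambda^2\le um/256 .
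$$
This proves the bound on $N$. It also lets us apply Lemma 3 conditionally on the inner class. Each diluted class is therefore $\delta$-hidden, with $\delta=3e^{-m/256}$.

Dilution does not decrease $R_Q$, because a learner for the original instance can draw $(z,S)$ itself and simulate the diluted instance. Lemma 4 gives
$$
R_Q(\mathcal I_j)\ge M\,R_Q(\mathcal I_{j-1})-sM^{j+1}Q\delta .
$$
Unrolling this inequality, and using $JM\le n$, $D\le n$ and $s\le T$, we obtain
$$
R_Q(\mathcal I_J)\ge D\,R_Q(\mathcal I_0)-JMDsQ\delta\ge D\,R_Q(\mathcal I_0)-\tfrac1{10}. \tag{5}
$$
Extend all policies by $+1$ to the unused contexts of $[n]$.

*Part 1.* Suppose first that $T\ge D$. Let $s$ be the largest odd integer not exceeding $T/D$, so that $s\ge T/(3D)$. Pad the script to $T$ rounds with examples labelled by the planted policy. This cannot reduce the learner's excess over that policy. By (4) and (5), the regret is at least
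$$
\sqrt{DT/24}-\tfrac1{10}\ge\tfrac1{10}\sqrt{DT}\ge\tfrac1{10}\,n^{1/4-\varepsilon}\sqrt T .
$$

Suppose next that $T<D$. Take $s=1$ and keep the first $T$ rounds. The planted policy makes no mistakes. Extend the learner to the other $D-T$ rounds by guessing uniformly, which costs $(D-T)/2$ in expectation. By (5), its expected loss on the first $T$ rounds is at least $T/2-1/10\ge T/10$.

*Part 2.* Take $s=1$, so that the labels are those of the planted policy $p$. The script visits its contexts in increasing order and has two further properties:

- When a round at context $x$ begins, the announcements and past labels determine $p(x')$ for all $x'<x$.
- When the script ends, they determine all of $p$.

Both properties hold for $\mathcal I_0$. Dilution preserves them because it announces $(z,S)$. The staircase preserves them because it runs the scripts in order.

A transductive learner for the sequence $1,\dots,n$ therefore yields a learner for $\mathcal I_J$ with the same oracle calls. Before each round of the script, feed it the skipped contexts with their known labels. Then use its prediction at the current context. The transductive learner makes at least as many mistakes as this simulation. By (4) and (5), its expected number of mistakes is at least
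$$
D/2-\tfrac1{10}\ge n^{1/2-\varepsilon}
$$
for large $n$. ∎
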